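\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\title{On finite covers and VC-density in VC-minimal theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\leng}{\mathrm{lg}}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\begin{abstract}
We prove that every VC-minimal theory has low VC-density: a formula in $d$ object variables has $O(n^d)$ types over $n$ parameters. This answers a question of Aschenbrenner, Dolich, Haskell, Macpherson, and Starchenko. We first show that two conjugate parameters split the fibers of a finite cover in a constant relative position. Next, we deduce that each type over a finite set has a uniform definition with a parameter algebraic over $d$ elements of the set. Finally, we show that the best exponent on a partial type is its dp-rank. All of this holds for quasi-VC-minimal theories as well.
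\end{abstract}

\maketitle

\section{Introduction}\label{Section_intro}

Adler's VC-minimal theories \cite{Adler} include the strongly minimal, weakly o-minimal, and C-minimal theories. Aschenbrenner, Dolich, Haskell, Macpherson, and Starchenko \cite{ADHMS} asked whether they all have \emph{low VC-density}, that is, whether every formula $\varphi(\overline{x};\overline{y})$ has $O(n^{\leng(\overline{x})})$ types over $n$ parameters. They proved this for weakly o-minimal and for strongly minimal theories \cite{ADHMS, ADHMS2}. Guingona and Laskowski proved it for fully VC-minimal theories \cite[Theorem 3.14]{GL}, a class that omits even $\mathrm{ACF}_0$. Later, Guingona \cite{Gui} settled the case of two object variables in all VC-minimal theories, and Basu and Patel \cite{BP} settled $\mathrm{ACVF}$ using the topology of Berkovich spaces. We answer the question in general.

\begin{thm}\label{Thm_Main}
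Let $T$ be VC-minimal or, more generally, quasi-VC-minimal.
\begin{itemize}
\item[(i)] For each formula $\varphi(\overline{x};\overline{y})$, there is $K<\omega$ such that $|S_\varphi(B)|\le K\cdot|B|^{\leng(\overline{x})}$ for all finite non-empty $B$.
\item[(ii)] Let $\Sigma(\overline{x})$ be a consistent partial type of dp-rank $r$, in variables of the home sort. For each $\varphi(\overline{x};\overline{y})$, there is $K<\omega$ such that, for all finite non-empty $B$, at most $K\cdot|B|^r$ members of $S_\varphi(B)$ are consistent with $\Sigma$. No smaller exponent works for all $\varphi$.
\end{itemize}
\end{thm}

Part (i) passes to reducts, and it applies to every C-minimal theory. For the theories considered here, part (ii) answers the question of whether VC-density agrees with dp-rank \cite[Open Question 1.1]{Gui}.

The obstacle to an induction on variables is that the balls making up a definable set are only algebraic over its parameters. Fixing one of them leads to a finite cover, so the induction has to be run on finite covers. In Section \ref{Section_Types}, we study one-types and attach to each a pair of invariant extensions. In Section \ref{Section_Covers}, we use these to compare the ways in which two parameters split a finite cover. In Section \ref{Section_Density}, we carry out the induction and prove Theorem \ref{Thm_Main}.

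Throughout, $T$ is a complete one-sorted theory with monster model $\C$. Parameters and definable sets are taken in $\C^{\mathrm{eq}}$, and a definable set is identified with its code. A \emph{closed} set is a small set $A$ with $A=\acl^{\mathrm{eq}}(A)$; we write $\acl$ for $\acl^{\mathrm{eq}}$. For a global type $p$ and a definable set $Y$, we write $Y\in p$ if $p$ contains a formula defining $Y$. The set of consistent complete $\varphi$-types over $B$ is $S_\varphi(B)$. The dp-rank of a partial type is the greatest depth of an ICT pattern in it.

We end this section with the definition of the theories we treat and two results that we quote.

\begin{defn}[\cite{FG}]\label{Defn_Quasi}
The theory $T$ is \emph{quasi-VC-minimal} if there is a set of formulas $\delta(x;\overline{y})$ whose instances, the \emph{basic sets}, are pairwise nested or disjoint, and every definable subset of $\C$ is a boolean combination of basic sets and $\emptyset$-definable sets. We count $\C$ as a basic set. A \emph{piece} is a non-empty intersection of a basic set with a $\emptyset$-definable set.
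\end{defn}

A VC-minimal theory, in the sense of \cite{Adler, GL}, has a generating family of independence dimension $\le 1$. Name one element $c$, and replace each member of the family that contains $c$ by its complement. The resulting sets are pairwise nested or disjoint. Naming constants affects neither assertion of Theorem \ref{Thm_Main}, so \emph{we assume from now on that $T$ satisfies Definition \ref{Defn_Quasi}}. By compactness, the instances of a given formula $\varphi(x;\overline{y})$ need only boundedly many basic sets and finitely many $\emptyset$-definable sets. In particular, $T$ is dependent.

\begin{fact}[{\cite[Theorem 3.1 and Section 4.3]{FG}}]\label{Fact_FG}
If $A$ is closed, then every $A$-definable subset of $\C$ is a boolean combination of $A$-definable pieces.
\end{fact}

Indeed, Flenner and Guingona represent such a set by a canonical finite forest of pieces on each cell of a finite $\emptyset$-definable partition. These pieces have finite orbits over $A$.

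\begin{fact}[{\cite[Lemma 2.12 and its proof]{HP}}]\label{Fact_HP}
In a dependent theory, let $A$ be closed, let $p$ be an $A$-invariant global extension of $\tp(\overline{a}/A)$, and let $\overline{c}\in\acl(A\overline{a})$. Then every global extension of $\tp(\overline{a}\,\overline{c}/A)$ that extends $p$ is $A$-invariant.
\end{fact}

\section{Generic Types and Sinks}\label{Section_Types}

Let $U\subseteq\C$ be the set of realizations of a complete type over $\emptyset$. A \emph{ball} is a non-empty intersection of a basic set with $U$. Thus, $U$ is a ball, any two balls are nested or disjoint, and every relatively definable subset of $U$ is a boolean combination of balls. A ball \emph{splits} a set if it contains some but not all of its points.

Fix a closed set $A$. In this section, ``conjugate'' and ``invariant'' refer to $\Aut(\C/A)$ unless another base is named. An \emph{$A$-ball} is an invariant ball. A ball with finitely many conjugates is an $A$-ball. This is because lying in the same conjugates is a relatively $A$-definable finite equivalence relation on $U$, which cannot separate two realizations of a type over $A$. By Fact \ref{Fact_FG}, two points of $U$ have the same type over $A$ exactly when they lie in the same $A$-balls.

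Let $P\subseteq U$ be the set of realizations of a complete type over $A$. We say that a global type \emph{extends} $P$ if it extends that type. Let $N$ be the intersection of the $A$-balls containing $P$, and call a ball \emph{inner} if it is a proper subset of $N$. Every ball is inner, contains $N$, or is disjoint from $N$. When a second type $P'\subseteq U$ over a closed set $A'$ appears, $N'$ is defined from it in the same way.

\subsection{Generic Types}

The following construction is familiar from valued fields and from \cite{Adler, CS}.

\begin{lem}\label{Lem_Generic}
There is a unique global type $q$ on $U$ that contains exactly the balls containing $N$. We call it the \emph{generic type} of $P$. It is invariant and extends $P$. Moreover:
\begin{itemize}
\item[(i)] If $W$ is definable and $W\notin q$, then finitely many inner balls cover $W\cap N$.
\item[(ii)] If $P\cap P'\neq\emptyset$, then $N\subseteq N'$ or $N'\subseteq N$. In the first case, $q$ extends $P'$.
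\item[(iii)] If $I\subseteq P$ is finite and $c\models q|AI$, then no ball containing $c$ splits $I$.
\end{itemize}
\end{lem}

\begin{proof}
For consistency, we must check that $N$ is not a finite union of inner balls. Otherwise, take such a union with as few balls as possible. Its members are disjoint. Each is a maximal inner ball, since a larger inner ball would contain two of them. Hence they are all of the maximal inner balls, and so they are $A$-balls. One of them contains $P$, contrary to the definition of $N$.

Completeness and (i) follow by writing sets as boolean combinations of balls. Invariance is clear, and $q$ extends $P$ because it contains exactly the $A$-balls that contain $P$.

For (ii), fix $c\in P\cap P'$. If $N\not\subseteq N'$, then some $A'$-ball containing $c$ does not contain $N$. That ball is inner, so $N'\subseteq N$. If $N\subseteq N'$, then an $A'$-ball contains $N$ exactly when it contains $c$, so $q$ extends $P'$.

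For (iii), suppose that a ball given by an instance of $\delta$ contains $c$ and $a_1\in I$ but omits $a_2\in I$. Let $Z$ be the union of all balls given by instances of $\delta$ that contain $a_1$ and omit $a_2$. These balls are inner. The set $Z$ is relatively definable over $I$ and contains $c$, so $Z\in q$. Take $\sigma\in\Aut(\C/A)$ with $\sigma a_1=a_2$. Then $\sigma Z\in q$, so $\sigma Z$ meets $Z$. Hence one of the balls $V$ forming $Z$ meets an inner ball $V'$ containing $a_2$. As $a_2\notin V$, we have $V\subseteq V'$. Thus $V'$ contains $a_1$ and $a_2$, and so $Z\subseteq V'$. This contradicts $V'\notin q$.
\end{proof}

The next lemma is a form of \cite[Proposition 2.13]{HP} with one coordinate prescribed.

\begin{lem}\label{Lem_Extend}
Let $a\in P$, let $e$ be an invariant global type extending $P$, and let $b$ be a finite tuple. Then $\tp(ab/A)$ has an invariant global extension that extends $e$.
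\end{lem}

\begin{proof}
We may assume that $b$ is a real tuple and add its coordinates one at a time. Let $p$ be an invariant extension of $\tp(\overline{a}/A)$ and let $d\in\C$. Enumerate $\acl(A\overline{a})$ as $C$. By Fact \ref{Fact_HP}, $p$ extends to an invariant extension of $\tp(C/A)$. Realize this by $C^*$ in a larger monster model. By Lemma \ref{Lem_Generic}, the copy of $\tp(d/C)$ over $C^*$ has a $C^*$-invariant extension; let $d^*$ realize it over $\C C^*$. Tuples from $\C$ with the same type over $A$ have the same type over $C^*$, hence over $C^*d^*$. So $\tp(C^*d^*/\C)$ is invariant.
\end{proof}

\subsection{Sinks}

For the rest of this section, the types $P$ and $P'$ have more than one realization. Then $q$ is not realized in $\C$, as a realization would lie in $A$. We want a second invariant type, toward which conjugation can push any set that is not in $q$.

Call $P$ \emph{linear} if some inner ball meeting $P$ has pairwise intersecting conjugates. The set $\cC$ of these conjugates is then totally ordered by inclusion, and we call it a \emph{chain of $P$}.

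\begin{lem}\label{Lem_Chain}
Let $\cC$ be a chain of $P$.
\begin{itemize}
\item[(i)] Each point of $P$ lies in some member of $\cC$ and outside some other member. Each inner ball meeting $P$ is contained in a member of $\cC$.
\item[(ii)] The definable sets that contain $V\cap P$ for some $V\in\cC$ form a complete global type $e_\cC$. It is invariant, extends $P$, and is not realized in $\C$. A ball is in $e_\cC$ exactly when it contains a member of $\cC$.
\end{itemize}
\end{lem}

\begin{proof}
An inner ball is not in $q$, so it cannot contain $P$. Since $\Aut(\C/A)$ is transitive on $P$, the first assertion follows. If $V'$ is inner and meets $P$, choose a member of $\cC$ containing a point of $P\cap V'$ and a point of $P-V'$. This member contains $V'$.

For (ii), let $V'$ be a ball containing no member of $\cC$. If $V'$ contains a point $c\in P$, then it is disjoint from any member of $\cC$ omitting $c$. So in every case $V'$ misses $V\cap P$ for some $V\in\cC$. The nested non-empty sets $V\cap P$ therefore decide every ball, and hence every definable set. By (i), their intersection is empty.
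\end{proof}

\begin{defn}\label{Defn_Sink}
If $P$ is linear, a \emph{sink} of $P$ is a type $e_\cC$ for a chain $\cC$ of $P$. If $P$ is not linear, its only \emph{sink} is $q$.
\end{defn}

In a dense linear order whose basic sets are the leftward rays, the generic type lies at $+\infty$ and the sink at $-\infty$. In a strongly minimal theory whose proper basic sets are the points, the two types coincide.

\begin{lem}\label{Lem_Contract}
Let $e$ be a sink of $P$, and let $W\notin q$ and $Y\in e$ be definable. Then $\sigma(W\cap P)\subseteq Y$ for some $\sigma\in\Aut(\C/A)$.
\end{lem}

\begin{proof}
If $e=e_\cC$, then $W\cap P$ lies in some $V_1\in\cC$, by Lemmas \ref{Lem_Generic}(i) and \ref{Lem_Chain}(i). Also $Y\supseteq V_0\cap P$ for some $V_0\in\cC$. Take $\sigma$ with $\sigma V_1=V_0$.

Now suppose that $P$ is not linear, so $e=q$. Cover $(W\cap P)\cup(P-Y)$ by inner balls $V_1,\dots,V_k$, each meeting $P$. It suffices to find $\sigma$ with $\sigma(V_i\cap P)\cap V_j=\emptyset$ for all $i,j$. Call two points of $P$ equivalent if some inner ball contains both. This relation is transitive because intersecting balls are nested, and it is reflexive by Lemma \ref{Lem_Generic}(i) applied to singletons.

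If there is only one class, then a single inner ball $V$ contains all the $V_i$. As $P$ is not linear, $V$ is disjoint from some conjugate $\sigma V$, and we are done.

If there are at least two classes, then there are infinitely many. Indeed, by Lemma \ref{Lem_Generic}(iii), a point generic over $k'\ge2$ pairwise inequivalent points is equivalent to none of them. The group $\Aut(\C/A)$ acts transitively on the classes, and each $V_i\cap P$ lies within one class. Neumann's lemma \cite{Neumann} says that a group acting with infinite orbits can move any finite set off itself. This gives $\sigma$.
\end{proof}

\begin{lem}\label{Lem_TwoTypes}
If $P\cap P'\neq\emptyset$, then some sink of $P$ extends $P'$, or some sink of $P'$ extends $P$.
\end{lem}

\begin{proof}
Fix $c\in P\cap P'$. By Lemma \ref{Lem_Generic}(ii), we may assume that $N\subseteq N'$, so that $q$ extends $P'$. This finishes the proof unless $P$ is linear. So let $\cC$ be a chain of $P$, and suppose that $e_\cC$ does not extend $P'$.

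Every $A'$-ball containing $c$ contains $N$, and so belongs to $e_\cC$. Hence some $A'$-ball $D$ omits $c$ and belongs to $e_\cC$. Then $D$ contains some $V_0\in\cC$. Choose $V_1\in\cC$ containing $c$. We have
\[
V_0\subseteq D\subsetneq V_1\subsetneq N\subseteq N'.
\]
Thus $V_1$ is inner for $P'$ and meets $P'$. Its conjugates over $A'$ all contain $D$, so they form a chain $\cC'$ of $P'$. The sink $e_{\cC'}$ contains $V_1-D$, and it remains to see that $V_1-D\subseteq P$.

The $A$-balls containing $c$ contain $V_1$. An $A$-ball that omits $c$ and meets $V_1$ is contained in $V_1$. Being invariant, it is then contained in $V_0$, hence in $D$. So each point of $V_1-D$ lies in the same $A$-balls as $c$.
\end{proof}

The last lemma of this section is a weak form of symmetry for these invariant types.

\begin{lem}\label{Lem_Swap}
Let $e$ be the generic type or a sink of $P$, let $Y_b\in e$ be a set defined with parameter $b$, and let $c\in P$. Then $\tp(b/A)$ has an invariant global extension $p(y)$ containing the formula $c\in Y_y$.
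\end{lem}

\begin{proof}
First suppose that $P$ is not linear. Lemma \ref{Lem_Contract}, applied with $W=\C-Y_b$, gives $\sigma$ such that $P\subseteq Y_b\cup Y_{\sigma b}$. By compactness, this inclusion follows from a formula in $\tp(b,\sigma b/A)$. By Lemma \ref{Lem_Extend}, that type has an invariant global extension, and one of its two halves is as required.

Now let $P$ be linear, with $e\in\{q,e_\cC\}$ for a chain $\cC$. Let $e'$ be the other member of this pair. If $e=e_\cC$, choose $V\in\cC$ with $P\cap V\subseteq Y_b$, and pick $a\in P\cap V$. If $e=q$, choose $V\in\cC$ with $P-V\subseteq Y_b$, and pick $a\in P-V$. Let $v$ be a parameter for a basic set giving $V$. By Lemma \ref{Lem_Extend}, some invariant extension of $\tp(abv/A)$ extends $e'$. Realize it by $a^*b^*v^*$ in a larger model, and let $V^*$ be the ball given by $v^*$. By compactness, $V^*$ meets every member of $\cC$ in that model, so it is comparable with every member.

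If $e=e_\cC$, then $a^*$ lies in $V^*$ and in no member of $\cC$. So $V^*$ contains every member, and $c\in V^*$. If $e=q$, then $a^*$ lies outside $V^*$ and in every member of $\cC$. So $V^*$ is contained in every member, and $c\notin V^*$. In both cases $c\in Y_{b^*}$.
\end{proof}

\section{Finite Covers}\label{Section_Covers}

Fix a small set $A_0$ and an $A_0$-definable finite-to-one map $f:X\to\C$. Write $X_a$ for the fiber over $a$. Let $A\supseteq A_0$ be closed and let $P$ be as in Section \ref{Section_Types}. Only finitely many types $s_1,\dots,s_\ell$ over $A$ are realized in $f^{-1}(P)$, and each of them is realized in every fiber over $P$. We call $F=(A,P,s_1,\dots,s_\ell)$ a \emph{frame}.

If $F'=(A',P',s'_1,\dots,s'_\ell)$ is another frame and $a\in P\cap P'$, the \emph{pattern} of $(F,F')$ at $a$ is the set of pairs $(i,j)$ such that $s_i\cup s'_j$ is realized in $X_a$. A priori, the pattern could change across a ball that is algebraic over $AA'$ but over neither set alone. The main result of this section rules this out.

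\begin{thm}\label{Thm_Pattern}
If $F$ and $F'$ are conjugate over $A_0$, then the pattern of $(F,F')$ is constant on $P\cap P'$.
\end{thm}

Before proving this, we show that new parameters do not split a fiber any further at generic points or at sinks.

\begin{lem}\label{Lem_Stationary}
Let $e$ be the generic type or a sink of $P$, let $A'\supseteq A$ be small, and let $a\models e|A'$. Then any two elements of $X_a$ with the same type over $A$ have the same type over $A'$.
\end{lem}

\begin{proof}
If $P$ is a singleton, then $X_a\subseteq A$ and there is nothing to prove. Otherwise, suppose that $\varphi(x;b)$, with $b$ from $A'$, separates two realizations of $s_i$ in $X_a$. Choose a formula $\psi\in s_i$ that lies in no other $s_j$. Let $Y_b$ be the set of $c$ such that $\varphi(x;b)$ is not constant on $\psi(X_c)$. Then $a\in Y_b$, so $Y_b\in e$. By Lemma \ref{Lem_Swap}, some $A$-invariant type $p(y)$ contains $a\in Y_y$. So $p$ distinguishes two realizations of $s_i$ in $\C^{\mathrm{eq}}$, which contradicts its invariance.
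\end{proof}

In particular, each $s_i$ has exactly one global extension lying over $q$. We call it the \emph{generic lift} of $s_i$. By uniqueness, it is $A$-invariant.

\begin{proof}[Proof of Theorem \ref{Thm_Pattern}]
All frames in this proof belong to one fixed orbit under $\Aut(\C/A_0)$, so their one-types lie in a single $U$. For a frame $G$, write $A_G$ and $P_G$ for its first two entries. For frames $G,H$ and a finite set $I\subseteq P_G\cap P_H$, define the \emph{weight} of $(G,H,I)$ to be the least size of a set of balls that separates every two points of $I$ with different patterns. Exchanging $G$ and $H$ does not change the weight.

The weights are bounded. To see this, choose formulas $\psi_i(x;b)$ separating the types $s_i$ of one frame. For any two frames in the orbit, the condition that $(i,j)$ belongs to the pattern at $a$ is given by an instance of the fixed formula
\[
\exists x\,\bigl(f(x)=a\wedge\psi_i(x;y)\wedge\psi_j(x;y')\bigr),
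\]
and each such instance needs only boundedly many balls. Let $w$ be the largest weight. Assuming that $w\ge1$, we will construct a triple of weight at least $2w$.

Take a triple of weight $w$. By Lemma \ref{Lem_Generic}(ii), we may write it as $(F,G,I)$, where the generic type $q$ of $P=P_F$ extends $P_G$. Put $A=A_F$. By Lemma \ref{Lem_TwoTypes}, one of $P_F$ and $P_G$ has a sink extending the other. Apply to the triple an automorphism over $A_0$ that carries the frame with this sink to $F$. We obtain a triple $(F,H,J)$ of weight $w$ and a sink $e$ of $P$ that extends $P_H$.

\smallskip
\noindent\textbf{Claim.} After replacing $(G,I)$ by a conjugate over $A$, we may assume that each point of $I$ realizes $e|AA_H$ and that each point of $J$ realizes $q|AA_GI$.

\noindent\textit{Proof of Claim.} By compactness, it is enough to treat one set $Y\in e$ definable over $AA_H$ and one set $W\notin q$ definable over $AA_GI$. We need $\sigma\in\Aut(\C/A)$ with $\sigma I\subseteq Y$ and $J\cap\sigma W=\emptyset$. As neither type is realized in $\C$, we have $W\cup I\notin q$ and $Y-J\in e$. Lemma \ref{Lem_Contract} gives $\sigma$ with $\sigma((W\cup I)\cap P)\subseteq Y-J$. This suffices, because $I,J\subseteq P=\sigma P$. \hfill $\Box$
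\smallskip

Since $q$ is $A$-invariant, it still extends $P_G$. Hence $I\cup J\subseteq P_G\cap P_H$.

Let $a\in I$. By Lemma \ref{Lem_Stationary}, the partition of $X_a$ given by $F$ refines the one given by $H$. Both have $\ell$ non-empty classes, so they are equal. The resulting permutation of $\{1,\dots,\ell\}$ depends only on $\tp(a/AA_H)$, so it is the same for all $a\in I$. Therefore, two points of $I$ have the same $(G,H)$-pattern exactly when they have the same $(G,F)$-pattern. The same argument with $q$ shows that two points of $J$ have the same $(G,H)$-pattern exactly when they have the same $(F,H)$-pattern.

Now consider a set of balls separating the different $(G,H)$-patterns on $I\cup J$. At least $w$ of them split $I$, and at least $w$ of them split $J$. By Lemma \ref{Lem_Generic}(iii), no ball splits both. So $(G,H,I\cup J)$ has weight at least $2w$, a contradiction.
\end{proof}

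We next turn this into a uniform statement about a single formula. Here $Y$ denotes the sort of $y$.

\begin{prop}\label{Prop_Uniform}
Let $(\pi,\zeta):X\to\C\times Z$ be a $\emptyset$-definable finite-to-one map, and let $\varphi(x;y)$ be a formula. Then there are
\begin{itemize}
\item[(a)] a $\emptyset$-definable family $\cD$ of pairwise nested or disjoint pieces,
\item[(b)] finite subfamilies $\cD(z,b)\subseteq\cD$, each covering $\C$, uniformly definable in $(z,b)\in Z\times Y$, and
\item[(c)] finite equivalence relations $E_{z,D}$ on $\zeta^{-1}(z)$, uniformly definable in $(z,D)\in Z\times\cD$,
\end{itemize}
with the following property. Suppose that $u\mathrel{E_{z,D}}u'$, and that $\pi(u)$ and $\pi(u')$ lie in $D$ but in no member of $\cD(z,b)$ properly contained in $D$. Then $\models\varphi(u;b)\leftrightarrow\varphi(u';b)$.
\end{prop}

\begin{proof}
Say that $b$ and $b'$ \emph{agree at $(a,z)$} if $\varphi(x;b)$ and $\varphi(x;b')$ define the same subset of the fiber over $(a,z)$.

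\smallskip
\noindent\textit{Step 1: choosing $\cD$.} Suppose that $b\equiv_{za}b'$, that $b$ and $b'$ agree at $(a,z)$, and that $a'$ has the same type as $a$ over each of $\acl(zb)$ and $\acl(zb')$. We claim that $b$ and $b'$ agree at $(a',z)$. Work with the cover $\zeta^{-1}(z)\to\C$ over $A_0=\{z\}$. Let $F$ be a frame for $\tp(a/\acl(zb))$, and let $F'$ be its image under an automorphism fixing $za$ and sending $b$ to $b'$. On the fibers in question, $\varphi(x;b)$ is a union of types of $F$, and $\varphi(x;b')$ is the union of the corresponding types of $F'$. So agreement is determined by the pattern, and Theorem \ref{Thm_Pattern} proves the claim.

By Fact \ref{Fact_FG}, $a$ and $a'$ have the same type over $\acl(zb)$ exactly when they lie in the same members of every finite family of pieces uniformly definable from $(z,b)$. By compactness, a single such family $\cD(z,b)$ satisfies the following.
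\begin{itemize}
\item[$(*)$] If $b\equiv_{za}b'$, if $b$ and $b'$ agree at $(a,z)$, and if $a$ and $a'$ lie in the same members of $\cD(z,b)\cup\cD(z,b')$, then $b$ and $b'$ agree at $(a',z)$.
\end{itemize}
Only finitely many $\emptyset$-definable sets are used to form these pieces. Replace each piece by its non-empty intersections with the atoms of the boolean algebra that these sets generate, and add the atoms to each $\cD(z,b)$. This preserves $(*)$. Taking $\cD$ to be the union of all the $\cD(z,b)$ now gives (a) and (b).

\smallskip
\noindent\textit{Step 2: comparison with the generic lift.} Let $u\in X$ lie over $(a,z)$, and let $A$ be a closed set containing $z$. Form $U$, $P$, $N$, and $q$ from $\tp(a/A)$, and let $\tilde q$ be the generic lift of $\tp(u/A)$. Suppose that every member of $\cD(z,b)$ containing $a$ contains $N$. We claim that
\[
\models\varphi(u;b)\quad\text{if and only if}\quad\varphi(x;b)\in\tilde q.
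\]
Since $u\models\tilde q|A$, there is $b'\equiv_Ab$ such that $u\models\tilde q|\acl(Ab')$. Let $c\models q|\acl(Abb')$. By the invariance of $q$, we have $b\equiv_{zc}b'$. By Lemma \ref{Lem_Stationary}, each element over $(c,z)$ realizes the restriction to $Abb'$ of a generic lift. These lifts are $A$-invariant, so $b$ and $b'$ agree at $(c,z)$.

The points $c$ and $a$ lie in the same members of $\cD(z,b')$, because both realize $q|\acl(Ab')$. They also lie in the same members of $\cD(z,b)$, because for either point these are exactly the members containing $N$. By $(*)$, $b$ and $b'$ agree at $(a,z)$. Hence $\varphi(u;b)$ is equivalent to $\varphi(u;b')$, which holds exactly when $\varphi(x;b')\in\tilde q$. The claim follows from the invariance of $\tilde q$.

\smallskip
\noindent\textit{Step 3: choosing $E$.} Let $D\in\cD$ and put $A=\acl(zD)$. Suppose that $u,u'\in\zeta^{-1}(z)$ have the same type over $A$, and that $\pi(u)$ and $\pi(u')$ lie in $D$ but in no member of $\cD(z,b)$ properly contained in $D$. Any member of $\cD(z,b)$ containing either point contains $D$, and $D\supseteq N$. So Step 2 applies to $u$ and to $u'$ with the same $\tilde q$, giving $\varphi(u;b)\leftrightarrow\varphi(u';b)$.

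Having the same type over $\acl(zD)$ means being equivalent under every finite equivalence relation definable over $zD$. By compactness in the variables $z,D,b,u,u'$, one uniformly definable finite equivalence relation $E_{z,D}$ suffices.
\end{proof}

\section{Computing VC-Density}\label{Section_Density}

\subsection{Definitions with Algebraic Parameters}

In $\mathrm{ACF}_0$, a type in one variable over a finite set $B$ need not be definable from one element of $B$ \cite[Example 3.15]{GL}. We show that passing to the algebraic closure repairs this in general. The induction follows the subadditivity arguments of \cite[Theorem 3.13]{GL} and \cite{ADHMS}, but is applied to finite covers.

\begin{thm}\label{Thm_Define}
Let $f:X\to\C^d\times Z$ be a $\emptyset$-definable finite-to-one map, and let $\varphi(x;y)$ be a formula with $y$ of sort $Y$. Then there are a $\emptyset$-definable finite-to-one map $g:W\to Y^d\times Z$ and a formula $\theta(y;w)$ with the following property. For every $u\in X$, with $f(u)=(\overline{a},z)$, and every finite non-empty $B\subseteq Y$, there is $w\in W$ with $g(w)\in B^d\times\{z\}$ such that
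\[
\models\varphi(u;b)\leftrightarrow\theta(b;w)\quad\text{for all }b\in B.
\]
\end{thm}

\begin{proof}
For $d=0$, take $W=X$. For $d=1$, write $f=(\pi,\zeta)$ and apply Proposition \ref{Prop_Uniform}. Let $W$ be the set of tuples $(b_0,z,D,\kappa)$, where $D\in\cD(z,b_0)$ and $\kappa$ is a class of $E_{z,D}$. Let $g$ be the projection to $(b_0,z)$. Let $\theta(y;b_0,z,D,\kappa)$ say that there is $x\in\kappa$ such that $\varphi(x;y)$ holds and $\pi(x)$ lies in $D$ but in no member of $\cD(z,y)$ properly contained in $D$.

Given $u$ and $B$, let $D$ be the smallest member of $\bigcup_{b\in B}\cD(z,b)$ that contains $\pi(u)$, say $D\in\cD(z,b_0)$ with $b_0\in B$. Let $\kappa$ be the class of $u$, and fix $b\in B$. If $\varphi(u;b)$ holds, then $u$ witnesses $\theta(b;b_0,z,D,\kappa)$, by the minimality of $D$. Conversely, if some $u'$ witnesses this formula, then Proposition \ref{Prop_Uniform} gives $\varphi(u;b)$.

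For $d>1$, apply the case $d=1$ with $\C^{d-1}\times Z$ in place of $Z$. This gives a finite-to-one map $W_1\to Y\times\C^{d-1}\times Z$ and a formula $\theta_1(y;w_1)$. Now apply the induction hypothesis to this map, with $Y\times Z$ in place of $Z$, and to $\theta_1$, with $w_1$ as the object variable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}(i)]
Apply Theorem \ref{Thm_Define} with $X=\C^d$ for $d=\leng(\overline{x})$, with $Z$ a point, and with $f$ the identity. By compactness, the fibers of $g$ have size at most some $K<\omega$. Each member of $S_\varphi(B)$ is determined by an element of $g^{-1}(B^d)$, and there are at most $K\cdot|B|^d$ such elements.
\end{proof}

\subsection{VC-Density and Dp-Rank}

For part (ii), we compare dp-rank with algebraic closure, which need not satisfy exchange here. Closely related results on dp-rank and products of infinite sets are due to Simon \cite{Simon}.

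\begin{lem}\label{Lem_Box}
Let $A$ be small, and let $\overline{a}=(a_1,\dots,a_r)\in\C^r$ be such that no coordinate is algebraic over $A$ and the other coordinates. Then, for each $n<\omega$, there are $n$-element sets $I_1,\dots,I_r$ such that every tuple in $I_1\times\dots\times I_r$ realizes $\tp(\overline{a}/A)$.
\end{lem}

\begin{proof}
By induction on $r$, there is a product $I=I_1\times\dots\times I_{r-1}$ of $n$-element sets consisting of realizations of $\tp(a_1\dots a_{r-1}/Aa_r)$. The finitely many types $\tp(a_r/\acl(A\overline{c}))$, for $\overline{c}\in I$, are non-algebraic and have the common realization $a_r$. By Lemma \ref{Lem_Generic}(ii), the generic type of one of them extends them all. Let $I_r$ consist of $n$ distinct realizations of this generic type over $AI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}(ii)]
Name the parameters of $\Sigma$ by constants. Let $r'$ be least such that every realization of $\Sigma$ is algebraic over some $r'$ of its coordinates. By compactness, $\Sigma$ is covered by finitely many $\emptyset$-definable sets, each having a finite-to-one coordinate projection to $\C^{r'}$. Applying Theorem \ref{Thm_Define} to each of them gives the bound $K\cdot|B|^{r'}$.

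An ICT pattern of depth $r'+1$ in $\Sigma$ would give $n^{r'+1}$ types over $O(n)$ parameters, once its formulas are coded into one (compare \cite[Proposition 3.2]{DGL}). So $r\le r'$.

Some realization of $\Sigma$ requires $r'$ coordinates, say the first $r'$. None of these is algebraic over the others, so Lemma \ref{Lem_Box} applies to them. After shrinking the sets $I_i$, we may take them pairwise disjoint and still arbitrarily large. By compactness, the formulas $x_i=y$, for $1\le i\le r'$, form an ICT pattern in $\Sigma$. Hence $r=r'$. Finally, over the $rn$ elements of $I_1\cup\dots\cup I_r$, the formula $\bigvee_{1\le i\le r}x_i=y$ has at least $n^r$ types consistent with $\Sigma$. So the exponent cannot be lowered.
\end{proof}

Theorem \ref{Thm_Main}(i) passes to reducts, but Theorem \ref{Thm_Define} does not. The following example shows that the latter already fails for convexly orderable theories, as defined in \cite{GL}.

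\begin{expl}\label{Expl_Tree}
Consider a unary function $h$ with all fibers infinite and no periodic points. Its theory has quantifier elimination and is VC-minimal, with basic sets $h^{-n}(c)$. Let $T_1$ be the reduct to the undirected graph of $h$, a forest in which every vertex has infinite degree. Then $T_1$ has low VC-density, and it is convexly orderable by \cite[Theorem 2.4]{GL}.

Let $b_0,b_1$ be distinct neighbors of a vertex $a$. For $i<2$, choose $c_{i,0},c_{i,1}$ at distance two from $b_i$, so that the paths from $b_i$ to $a$, $c_{i,0}$, and $c_{i,1}$ begin with different edges. Let $B$ consist of the two vertices $b_i$ and the four vertices $c_{i,j}$. The pair $b_{1-i},c_{i,0}$ begins an indiscernible sequence over $b_i$, and the pair $b_{1-i},c_{i,1-j}$ begins one over $c_{i,j}$. In each pair, only the first vertex is adjacent to $a$. So, for every $b\in B$, no formula over $\acl(b)$ defines the adjacency type of $a$ over $B$.

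Moreover, $T_1$ is not weakly VC-minimal: the neighborhood of a vertex is not a boolean combination of instances of formulas of independence dimension $\le1$. Let $S$ be such an instance. By compactness, after taking a complement, $S$ lies within bounded distance of finitely many vertices. Suppose that $|S|\ge2$. If $S$ meets several components, move all but one of them to new components. Otherwise, take $u,v\in S$ at maximal distance. Then $S-\{u\}$ lies in one branch at $u$, which we exchange with another branch. In both cases we obtain a conjugate $S'$ such that $\{S,S'\}$ is independent, a contradiction. Hence boolean combinations of such instances are finite or cofinite, and a neighborhood is neither.
\end{expl}

\section{Open Questions}

Theorem \ref{Thm_Main} answers the last question of \cite{GL}. Example \ref{Expl_Tree} answers two others negatively: neither convex orderability nor low VC-density implies weak VC-minimality. Up to naming a constant, the implications are now as follows.

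\begin{center}
\begin{tabular}{c c c c c}
fully VC-minimal & & & & \\
$\downarrow$ & & & & \\
VC-minimal & $\rightarrow$ & quasi-VC-minimal & $\rightarrow$ & low VC-density \\
 & $\searrow$ & & & $\downarrow$ \\
 & & convexly orderable & $\rightarrow$ & dp-minimal
\end{tabular}
\end{center}

We have not settled the corresponding question for the classes in the bottom row. By Example \ref{Expl_Tree}, a positive answer cannot come from extending Theorem \ref{Thm_Define} to them.

\textbf{Question.} Does every convexly orderable theory have low VC-density? Does every dp-minimal theory (see \cite{Gui})?

Our proof of Theorem \ref{Thm_Main}(ii) uses real coordinates, which leaves one more problem.

\textbf{Question.} In a VC-minimal theory, does VC-density agree with dp-rank on partial types in imaginary sorts?

\end{document}
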